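\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,mathtools,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PE}{PE}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}

\title[Tangent bundles of uniruled varieties]
{Uniruled varieties with big or pseudo-effective tangent bundles}
\author{Claude}
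\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the tangent bundle of a smooth projective variety is big if and only if the relative tangent sheaf of its maximal rationally connected fibration is big. We classify all irrational uniruled surfaces with big or pseudo-effective tangent bundle, which solves a problem raised by Jia, Lee and Zhong. We do the same for rational conic bundles and for blow-ups of the plane along arbitrary finite sets. As an application, a threefold with big tangent bundle is ruled or rationally connected.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is \(\CC\) unless stated otherwise. Projective space is the only smooth projective variety with ample tangent bundle \cite{Mor79}, and one would like to know what weaker kinds of positivity still say about a variety. This paper concerns the following two.

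\begin{definition}
For a smooth projective variety \(X\), let \(\pi\colon\PP(T_X)\to X\) be the Grothendieck projectivisation and \(\xi\) its tautological class. We call \(T_X\) \emph{big} (resp.~\emph{pseudo-effective}) if \(\xi\) is so. A saturated subsheaf \(\mathcal R\subseteq T_X\) is \emph{big} if
\(H^0(X,\Sym^{[m]}\mathcal R\otimes\OO_X(-H))\neq0\)
for some \(m>0\) and some ample \(H\), where \(\Sym^{[m]}\) is the reflexive symmetric power. The two notions agree for \(\mathcal R=T_X\).
\end{definition}

A variety with big tangent bundle is uniruled (\cite[Corollary~8.6]{Miy87}, \cite[Proposition~7.1]{Mal21}). Jia, Lee and Zhong \cite[Theorem~1.3]{JLZ23} proved that a non-uniruled surface has pseudo-effective tangent bundle exactly when it is minimal with \(c_2=0\); see also H\"oring and Peternell \cite{HP21}. For uniruled varieties, the known classifications concern special families, such as del Pezzo surfaces \cite{HLS22}, projective bundles over curves \cite{Kim23}, certain weak del Pezzo surfaces \cite{KKL24}, and general blow-ups of \(\PP^1\)-bundles \cite{KK26}. After treating one blow-up of a \(\PP^1\)-bundle in \cite[Proposition~1.6]{JLZ23}, Jia, Lee and Zhong proposed to describe all irrational uniruled surfaces whose tangent bundle is pseudo-effective but not big. We are thus led to the following.

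\begin{question}\label{q:main}
Is the bigness of a tangent bundle always accounted for by the directions of rational curves? Which uniruled surfaces have a big or pseudo-effective tangent bundle?
\end{question}

Our first theorem answers the first half in every dimension. We denote by \(T_{X/Z}\subseteq T_X\) the saturated kernel of the differential of a rational map \(X\dashrightarrow Z\).

\begin{theorem}\label{thm:mrc}
Let \(X\) be a smooth projective variety and \(X\dashrightarrow Z\) its maximal rationally connected (MRC) fibration. Then \(T_X\) is big if and only if \(T_{X/Z}\) is big.

In this case, the pseudo-effective cone of \(\PP(T_X)\) is the closed convex cone spanned by the classes \(m\xi+\pi^*L\), where \(m\geq0\) and \(L\) is a line bundle with \(H^0(X,\Sym^{[m]}T_{X/Z}\otimes L)\neq0\).
\end{theorem}

For surfaces the answer can be made explicit. A \emph{ruling} is a fibration \(f\colon S\to C\) of a smooth projective surface whose general fibre is \(\PP^1\). A \emph{node} is a singular point of the support of a fibre.

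\begin{definition}\label{def:d}
Let \(B\) be a section of a ruling \(f\colon S\to C\). Blowing down all fibre components disjoint from \(B\) gives a \(\PP^1\)-bundle \(S_0\to C\). For a component \(\Gamma\) of a fibre, let \(m_\Gamma\) be its multiplicity and let \(A_\Gamma-1\) be its coefficient in \(K_{S/S_0}\). Put
\[
\lambda_\Gamma\coloneqq\frac{A_\Gamma}{m_\Gamma}-1,\qquad
\lambda_c\coloneqq\max_{f(\Gamma)=c}\lambda_\Gamma,\qquad
d(B)\coloneqq-B^2-\sum_{c\in C}\lambda_c.
\]
\end{definition}

For instance, \(\lambda_c=0\) for a smooth fibre and \(\lambda_c=1\) for a union of two \((-1)\)-curves. In the next theorem the singular fibres are arbitrary.

\begin{theorem}\label{thm:irrational}
Let \(f\colon S\to C\) be a ruling with \(g(C)\geq1\). Then \(T_S\) is big if and only if \(d(B)>0\) for some section \(B\). It is pseudo-effective but not big if and only if one of the following holds.
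\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item \(S=\PP_C(\mathcal E)\) for a semi-stable bundle \(\mathcal E\).
\item \(d(B)=0\) for some section \(B\).
\item There are a \(\PP^1\)-bundle \(S_0\to C\) and a possibly disconnected curve \(B_0\subset S_0\), \'etale of degree two over \(C\), such that \(S\) is obtained from \(S_0\) by successively blowing up nodes and points on the strict transform of \(B_0\). Moreover, each component of the strict transform of \(B_0\) on \(S\) has self-intersection \(\leq0\).
\end{enumerate}
\end{theorem}

Together with \cite[Theorem~1.3]{JLZ23}, this completes the classification for all surfaces that are not rational. We also settle two classes of rational surfaces, with no assumption of general position. A \emph{conic bundle} is a ruling each of whose singular fibres consists of two \((-1)\)-curves.

\begin{theorem}\label{thm:conic}
Let \(S\to\PP^1\) be a conic bundle with \(n\) singular fibres.
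\begin{enumerate}[leftmargin=*]
\item \(T_S\) is big if and only if \(n\leq3\) or there is a section \(B\) with \(B^2\leq1-n\).
\item \(T_S\) is pseudo-effective if and only if \(n\leq4\), or there is a section \(B\) with \(B^2\leq2-n\), or there are disjoint sections \(B_1,B_2\) with \(B_1^2+B_2^2=-n\). In these cases \(H^0(S,\Sym^2T_S)\neq0\).
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:plane}
Let \(S\) be the blow-up of \(\PP^2\) along a finite set \(\Sigma\).
\begin{enumerate}[leftmargin=*]
\item \(T_S\) is pseudo-effective if and only if \(|\Sigma|\leq5\), or all but at most two points of \(\Sigma\) are collinear, or \(\Sigma\) consists of the six intersection points of four lines in general position. In these cases \(H^0(S,\Sym^4T_S)\neq0\).
\item \(T_S\) is big if and only if \(|\Sigma|\leq4\), or all but at most one point of \(\Sigma\) are collinear, or \(|\Sigma|=5\) and two distinct lines each contain three points of \(\Sigma\).
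\end{enumerate}
\end{theorem}

These results let us replace ``uniruled'' by ``ruled'' (birational to \(\PP^1\times Y\) for some \(Y\)) in the theorem of Miyaoka and Mallory, in the following cases.

\begin{corollary}\label{cor:ruled}
Let \(X\) be a smooth projective variety which is not rationally connected. Assume that \(\dim X=3\), or that the MRC fibration of \(X\) has relative dimension at most one. Then \(X\) is birational to a smooth projective variety with big tangent bundle if and only if \(X\) is ruled.
\end{corollary}

\begin{remark}
We do not classify the rational surfaces outside Theorems~\ref{thm:conic} and~\ref{thm:plane}. Nor could we decide whether every rational surface with pseudo-effective tangent bundle has \(H^0(S,\Sym^mT_S)\neq0\) for some \(m>0\). For irrational ruled surfaces this non-vanishing fails; see Remark~\ref{rmk:mumford}.
\end{remark}

Section~\ref{sec:pre} fixes the notation and collects some lemmas. Theorem~\ref{thm:mrc} is proved in Section~\ref{sec:mrc}. The three theorems on surfaces are proved in Sections~\ref{sec:irr}--\ref{sec:plane}, and Corollary~\ref{cor:ruled} in Section~\ref{sec:cor}.

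\begin{remark}[Relation to earlier work]
Restricting to the divisor in \(\PP(T_S)\) defined by a fibration is a technique of \cite{HLS22} and \cite{JLZ23}; it appears here as Lemma~\ref{lem:limit}. The pairing of a pencil of lines with a pencil of conics comes from \cite{HLS22,KKL24}, and two cases of Theorem~\ref{thm:plane}(2) are quoted from \cite{KKL24}. Our bigness criteria for surfaces overlap with the results of H.~Kim and J.-S.~Kim \cite{KK26} on blow-ups of \(\PP^1\)-bundles at points in distinct fibres, in particular at general points. The inequality in Lemma~\ref{lem:section} is a form of the comparison of thinness and skewness in \cite{FJ04}.

The proof of Theorem~\ref{thm:mrc} applies the theorem of Campana and P\u aun \cite{CP19} to \(\PP(T_X)\) and combines it with the Poisson bracket of \(T^*X\). Its first step is a birational analogue of the fact that Mori fibrations of contact manifolds over a positive-dimensional base are Legendrian \cite{KPSW00}. Remark~\ref{rmk:k3} explains why the relative tangent sequence alone is not enough.
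\end{remark}

\section{Preliminary}\label{sec:pre}

\begin{notation}\label{not:general}
Let \(X\) be a smooth projective variety of dimension \(n\).
\begin{enumerate}[leftmargin=*]
\item We write \(\equiv\) for numerical equivalence, \(\PE(X)\) for the pseudo-effective cone, and \(H\) for an ample divisor. Line bundles are often written additively. A \emph{tensor of degree \(m\)} is a section of \(\Sym^mT_X\), that is, a function on \(T^*X\) which is homogeneous of degree \(m\).
\item A curve class \(\alpha\) is \emph{movable} if it is non-negative on \(\PE(X)\). For slopes with respect to \(\alpha\), Harder--Narasimhan filtrations exist, and \(\mu_{\max}\) and \(\mu_{\min}\) are additive under reflexive tensor products (\cite{GKP16}, \cite[Section~2]{CP19}).
\item Let \(X\dashrightarrow Z\) be dominant. Extend a transcendence basis \(z_1,\dots,z_r\) of \(\CC(Z)\) to one of \(\CC(X)\), and let \(q_1,\dots,q_n\) be the dual rational vector fields. Then \(q_{r+1},\dots,q_n\) span \(T_{X/Z}\) generically. After a rational trivialisation of \(L\), a non-zero \(s\in H^0(X,\Sym^mT_X\otimes L)\) is an element of \(\CC(X)[q_1,\dots,q_n]\). Its degree \(j=j(s)\) in \(q_1,\dots,q_r\) is its \emph{horizontal degree}. We put \(j(D)\coloneqq j(s)\) for the divisor \(D\) of \(s\) on \(\PP(T_X)\); this is additive in \(D\). The terms of degree \(j\) in \(q_1,\dots,q_r\) form the \emph{leading term} of \(s\), a non-zero section of
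\[
\big(\Sym^{m-j}T_{X/Z}\otimes\Sym^j(T_X/T_{X/Z})\otimes L\big)^{\vee\vee}.
\]
\end{enumerate}
\end{notation}

\begin{theorem}[{\cite[Theorem~1.1]{CP19}}]\label{thm:cp}
Let \(\mathcal G\) be a foliation on a smooth projective variety. If \(\mu_{\min}(\mathcal G)>0\) with respect to some movable class, then \(\mathcal G\) is algebraically integrable, and the closure of a general leaf is rationally connected.
\end{theorem}

\begin{notation}[Rulings]\label{not:ruling}
Let \(f\colon S\to C\) be a ruling with general fibre \(F\). Write \(T\coloneqq T_{S/C}\), a line bundle with \(T\cdot F=2\).
\begin{enumerate}[leftmargin=*]
\item In local analytic coordinates, \(T\) is generated by \(\partial_y\) where \(f=x^a\), and by \(bx\partial_x-ay\partial_y\) at a node where \(f=x^ay^b\). So if \(\sigma\colon S'\to S\) is the blow-up of a point, with exceptional curve \(\Gamma\), then \(T_{S'/C}=\sigma^*T\) when the point is a node, and \(T_{S'/C}=\sigma^*T-\Gamma\) otherwise. In both cases \(\sigma_*T_{S'/C}=T\).
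\item If all fibres are reduced, then \(T=-K_S+f^*K_C\). For a conic bundle with \(n\) singular fibres, \(T^2=-n\), and \(T\) has degree one on each component of a singular fibre.
\item Let \(B\) be a reduced curve with no vertical component. The natural map \(T|_B\to\OO_B(B)\) is non-zero on each component. This gives the \emph{tangency inequality}
\begin{equation}\label{eq:tang}
(B-T)\cdot B\geq0
\end{equation}
(cf.~\cite[Chapter~2]{Bru15}). Equality holds exactly when \(B\) is smooth, avoids the nodes, and is transverse to the support of each fibre. In particular \(T\cdot B=B^2\) for a section.
\item Let \(\ell\in H^0(S,T_S\otimes T^{-1})\) be the inclusion. It has isolated zeros. Hence a non-zero \(s\in H^0(S,\Sym^mT_S\otimes L)\) of horizontal degree \(j\) factors as \(\ell^{m-j}s'\), where \(s'\) is a section of \(\Sym^jT_S\otimes T^{m-j}\otimes L\) not divisible by \(\ell\). Evaluating \(s'\) on the differential of \(f\) gives
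\begin{equation}\label{eq:lead}
0\neq s'(df)\in H^0\big(S,(m-j)T-jf^*K_C+L\big).
\end{equation}
This section has multiplicity at least \(j\) at each node, since \(df\) vanishes there.
\item By the Hodge index theorem, a class \(\beta\) with \(\beta^2=0\) and \(\beta\cdot F>0\) is pseudo-effective, and has positive intersection with every nef and big class.
\end{enumerate}
\end{notation}

The following facts are well known (cf.~\cite[Section~2]{HLS22}, \cite[Section~2]{KKL24}).

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}[leftmargin=*]
\item If \(\xi-\varepsilon\pi^*H\) is pseudo-effective, then \(\xi-\varepsilon'\pi^*H\) is big for all \(\varepsilon'<\varepsilon\).
\item Tensors, and bigness and pseudo-effectiveness of the tangent bundle, descend along birational morphisms of smooth projective varieties.
\item A tensor of degree \(m\) vanishing to order at least \(m\) at a point lifts to the blow-up of that point.
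\item Let \(S\) be the blow-up of \(\PP^2\) or of a Hirzebruch surface \(\FF_e\) along a finite set. If \(K_S^2\geq5\), then \(T_S\) is big. If \(K_S^2\geq4\), then \(H^0(S,\Sym^2T_S)\neq0\).
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) holds because \(\xi+c\pi^*H\) is ample for \(c\gg0\). Twisted tensors extend across subsets of codimension two, which together with (1) gives (2). Assertion (3) follows from \(\sigma^*T_X(-\Gamma)\subseteq T_{X'}\) for the blow-up \(\sigma\colon X'\to X\) with exceptional divisor \(\Gamma\).

For (4), we may assume by (2) that \(K_S^2\) is \(5\) or \(4\). Deforming \(\FF_e\) to \(\FF_0\) or \(\FF_1\) and moving the points exhibits \(S\) as a specialisation of del Pezzo surfaces. The del Pezzo surface of degree \(5\) is unique and has big tangent bundle \cite[Theorem~1.2]{HLS22}. In degree \(4\) there are two conic bundles with fibres satisfying \(F_1+F_2\sim-K\). Their relative tangent bundles \(-K-2F_i\) add up to zero, which gives a tensor of degree two. We conclude by the semi-continuity of \(h^0(\Sym^mT_S)\).
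\end{proof}

\begin{lemma}\label{lem:limit}
Let \(f\colon S\to C\) be a ruling, let \(\nu\colon Y\to S\) be the blow-up of all nodes, and let \(N\) be the sum of the exceptional curves. If \(\xi-\varepsilon\pi^*H\) is pseudo-effective for some \(\varepsilon\geq0\), then for some \(a\in[0,1]\) the class
\[
M\coloneqq\nu^*\big(aT-(1-a)f^*K_C-\varepsilon H\big)-(1-a)N
\]
is pseudo-effective.
\end{lemma}

\begin{proof}
For rational \(\varepsilon'<\varepsilon\), Lemma~\ref{lem:basic}(1) gives a non-zero section of \(\Sym^mT_S\otimes\OO_S(-m\varepsilon'H)\) for some \(m>0\). By \eqref{eq:lead}, the displayed class with \(\varepsilon'\) and \(1-j/m\) in place of \(\varepsilon\) and \(a\) is effective. Let \(\varepsilon'\to\varepsilon\) along a sequence for which \(j/m\) converges.
\end{proof}

\section{The MRC fibration, Proof of Theorem~\ref{thm:mrc}}\label{sec:mrc}

In this section \(X\dashrightarrow Z\) is the MRC fibration, so \(Z\) is not uniruled \cite{GHS03}. Put \(W\coloneqq\PP(T_X)\). The main point is the following bound on horizontal degrees.

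\begin{proposition}\label{prop:degree}
Assume that \(T_X\) is big, and let \(\alpha\neq0\) be a movable class on \(W\). Then every effective divisor \(D\) on \(W\) satisfies
\[
j(D)\,(\xi\cdot\alpha)\leq D\cdot\alpha.
\]
\end{proposition}

\begin{proof}
We may assume that \(D\) is prime and \(j(D)>0\); in particular \(r=\dim Z>0\). Since \(\xi\) is big, \(\xi\cdot\alpha>0\). All slopes are taken with respect to \(\alpha\).

Let \(U\) be the complement of the zero section in \(T^*X\), a \(\CC^*\)-bundle over \(W\). It is symplectic, and its Poisson bracket has degree \(-1\). For a local function \(u\) on \(W\), let \(\delta_u\coloneqq\{u,\cdot\}\) be its Hamiltonian vector field on \(U\).

\smallskip\noindent
\textbf{Step 1. Commuting vector fields.}
Let \(\mathcal G\subseteq T_W\) be the largest term of the Harder--Narasimhan filtration with \(\mu_{\min}(\mathcal G)>0\). It is non-zero, since \(-K_W=n\xi\). The quotient \(\mathcal N\coloneqq T_W/\mathcal G\) has no subsheaf of positive slope, so the map \(\bigwedge^2\mathcal G\to\mathcal N\) induced by the Lie bracket vanishes. By Theorem~\ref{thm:cp}, \(\mathcal G\) is tangent to a rational fibration with rationally connected fibres. Let \(K\subseteq\CC(W)\) be the function field of its base. As \(Z\) is not uniruled, \(\CC(Z)\subseteq K\). Extend \(z_1,\dots,z_r\) to a transcendence basis \(z_1,\dots,z_k\) of \(K\), where \(k\) is the rank of \(\mathcal N\).

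The bracket of functions of degree zero is a map \(\bigwedge^2\Omega_W\to\OO_W(-\xi)\). It vanishes on \(\bigwedge^2\mathcal N^\vee\), because \(\mu_{\min}(\mathcal N^\vee)\geq0>-\xi\cdot\alpha\). So local first integrals of \(\mathcal G\) Poisson-commute. Therefore the derivations \(\delta_i\coloneqq\delta_{z_i}\) of \(\CC(U)\) commute and annihilate \(K\). They are linearly independent over \(\CC(U)\), as the \(dz_i\) are.

For \(g\in\CC(U)\) and \(e\geq0\), define a rational section of the pull-back of \(\Sym^e\mathcal N\) by
\[
\nabla^eg\coloneqq\sum_{i_1,\dots,i_e}\delta_{i_1}\cdots\delta_{i_e}(g)\,
\frac{\partial}{\partial z_{i_1}}\cdots\frac{\partial}{\partial z_{i_e}}.
\]
Outside a subset of codimension two, \(\mathcal G\) is a subbundle and has local analytic first integrals \(u_1,\dots,u_k\) with independent differentials. We call them \emph{transverse coordinates}. We have \(\delta_i=\sum_l(\partial z_i/\partial u_l)\delta_{u_l}\), and the coefficients are annihilated by all the \(\delta_{u_l}\). Hence \(\nabla^eg\) is given by the same formula in any transverse coordinates.

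\smallskip\noindent
\textbf{Step 2. The \(\delta_i\) are partial derivatives.}
If \(g\in H^0(W,m\xi)\), then by Step~1 \(\nabla^eg\) is a global section of \(\Sym^{[e]}\mathcal N\otimes\OO_W((m-e)\xi)\). For \(e>m\) this sheaf has \(\mu_{\max}<0\), so \(\nabla^eg=0\).

Let \(K_1\supseteq K\) be the common kernel of the \(\delta_i\) in \(\CC(U)\); it is algebraically closed in \(\CC(U)\). Let \(\mathcal A\subseteq\CC(U)\) be the \(K_1\)-algebra of all \(g\) with \(\nabla^eg=0\) for \(e\gg0\). It contains every tensor. Since \(\xi\) is big, its fraction field is \(\CC(U)\). Finitely many generators of this field in \(\mathcal A\), together with their iterated derivatives, generate a \(K_1\)-algebra \(\mathcal A_0\) of finite type on which the \(\delta_i\) are locally nilpotent. They define an action of \(\mathbb G_a^k\) on \(\Spec\mathcal A_0\) with field of invariants \(K_1\).

By Rosenlicht's theorem there is a dense orbit over \(\overline{K_1}\), and orbits of unipotent groups on affine varieties are closed (see \cite[\S\S1--2]{PV94}). The stabilisers are trivial, since the \(\delta_i\) are independent. Thus \(\Spec\mathcal A_0\) is a \(\mathbb G_a^k\)-torsor over \(K_1\), and so it is trivial. We obtain
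\[
\CC(U)=K_1(p_1,\dots,p_k),\qquad \delta_i=\frac{\partial}{\partial p_i},\qquad
\mathcal A=K_1[p_1,\dots,p_k].
\]

\smallskip\noindent
\textbf{Step 3. Prime divisors on \(U\).}
Let \(\Delta\subset U\) be a prime divisor, and take transverse coordinates \(u_l\) near the image of a general point of \(\Delta\). Call \(\Delta\) \emph{invariant} if all the \(\delta_{u_l}\) are tangent to it. In that case they do not decrease \(\ord_\Delta\), so
\begin{equation}\label{eq:inv}
\nabla^eg/g\ \text{ is regular along }\Delta\text{ for every }g\neq0.
\end{equation}

Suppose that \(\Delta\) is not invariant, and let \(\OO\) be its local ring. A vector field transverse to \(\Delta\) lowers any non-zero order along \(\Delta\) by exactly one. Hence \(\ord_\Delta\) vanishes on \(K_1^*\). In particular the \(z_i\) stay algebraically independent on \(\Delta\), so they serve as transverse coordinates at its general point. The \(\delta_i\) therefore preserve \(\OO\), and one of them is transverse to \(\Delta\). Since each \(\delta_ip_l\) is constant, no \(p_l\) has a pole along \(\Delta\). Thus \(\mathcal A\subseteq\OO\).

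The module \(\Omega_{\OO/K_1}\) is free of rank \(k\), and the \(dp_l\) form a basis because they are dual to the \(\delta_i\). So \(\OO\) is essentially \'etale over \(\mathcal A\), and its centre has height one. Both rings have the same fraction field. We conclude that
\begin{equation}\label{eq:noninv}
\OO=\mathcal A_{(P_\Delta)}\quad\text{for an irreducible polynomial }P_\Delta\in K_1[p_1,\dots,p_k].
\end{equation}

\smallskip\noindent
\textbf{Step 4. The bound.}
Let \(\widehat D\subset U\) be the preimage of \(D\), and let \(s\) be the section defining \(D\). For \(i\leq r\), the field \(\delta_i\) is the translation of the fibres of \(T^*X\) by \(dz_i\). With a suitable sign for the bracket, \(\delta_i=\partial/\partial q_i\) in Notation~\ref{not:general}(3). Since \(j(D)>0\), the divisor \(\widehat D\) is not invariant. Put \(P\coloneqq P_{\widehat D}\) and \(e\coloneqq\deg P\).

We first check that \(j(D)\leq e\). The common kernel of \(\delta_1,\dots,\delta_r\) is
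\[
K_2=\CC(X)(q_{r+1},\dots,q_n)=K_1(p_{r+1},\dots,p_k),
\]
and \(p_i-q_i\in K_2\) for \(i\leq r\). In the ring \(K_2[q_1,\dots,q_r]=K_2[p_1,\dots,p_r]\), the polynomial \(s\) is irreducible and defines \(\ord_{\widehat D}\). This ring is a localisation of \(\mathcal A\), and \(\ord_{\widehat D}P=1\). So \(P\) is irreducible in it and is associated to \(s\). Hence \(j(D)\) is the degree of \(P\) in \(p_1,\dots,p_r\), which is at most \(e\).

Now consider
\[
\tau\coloneqq s\cdot\frac{\nabla^eP}{P}.
\]
The coefficients of \(\nabla^eP\) lie in \(K_1\) and are not all zero. By \eqref{eq:noninv}, \(s/P\) is a unit along every non-invariant divisor, so \(\tau\) is regular there. It is regular along the invariant divisors by \eqref{eq:inv}. The group \(\CC^*\) preserves \(K_1\), \(\mathcal A\) and \(\widehat D\), so it multiplies \(P\) by elements of \(K_1^*\). Such factors do not change \(\nabla^eP/P\), which is therefore homogeneous of degree \(-e\). Consequently
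\[
0\neq\tau\in H^0\big(W,\Sym^{[e]}\mathcal N\otimes\OO_W(D-e\xi)\big).
\]
As \(\mu_{\max}(\mathcal N)\leq0\), we get \((D-e\xi)\cdot\alpha\geq0\), and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mrc}]
If \(T_{X/Z}\) is big, then so is \(T_X\) by Lemma~\ref{lem:basic}(1).

Assume that \(T_X\) is big. The classes in the statement form a semigroup; let \(\mathcal C\subseteq\PE(W)\) be the convex cone it spans. Fix \(c\) such that \(T_X/T_{X/Z}\) embeds in a direct sum of copies of \(\OO_X(cH)\). For an effective divisor \(D\) on \(W\), its leading term shows that
\[
D-j(D)(\xi-c\pi^*H)\in\mathcal C.
\]
Let \(\eta\) be a boundary point of \(\PE(W)\), and choose a movable \(\alpha\neq0\) with \(\eta\cdot\alpha=0\). Write \(\eta=\lim D_i/n_i\) with \(D_i\) effective and integral. Since \(\xi\cdot\alpha>0\), Proposition~\ref{prop:degree} gives \(j(D_i)/n_i\to0\). Hence \(\eta\in\overline{\mathcal C}\). The cone \(\PE(W)\) contains no line, and it has dimension at least two unless \(X\) is a curve, where the theorem is clear. So it is the convex hull of its boundary, and \(\overline{\mathcal C}=\PE(W)\).

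For small rational \(\varepsilon>0\), the class \(\xi-\varepsilon\pi^*H\) is an interior point of \(\PE(W)\). So it lies in \(\mathcal C\), and a positive multiple lies in the semigroup. Thus \(T_{X/Z}\) is big.
\end{proof}

\begin{remark}\label{rmk:k3}
Without a bound on \(j(D)\), a leading term need not reflect any positivity of \(T_{X/Z}\). For a K3 surface \(Z\) and \(\varphi\colon X=\PP(T_Z)\to Z\), the bundle \(T_{X/Z}\otimes\Sym^2\varphi^*T_Z\) has a section, because \(\varphi_*T_{X/Z}=\Sym^2T_Z\) is self-dual. Yet neither \(T_{X/Z}\) nor \(\varphi^*T_Z\) is pseudo-effective \cite[Chapter~VI, Theorem~4.15]{Nak04}.
\end{remark}

\section{The relative tangent bundle of a ruling, the case \texorpdfstring{\(g(C)\geq1\)}{g(C)>=1}}\label{sec:irr}

We keep Notation~\ref{not:ruling}. We first determine when \(T=T_{S/C}\) is big or pseudo-effective, for a base of any genus.

\begin{lemma}\label{lem:section}
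Let \(B\) be a section. Then
\begin{equation}\label{eq:T}
T\equiv2B+d(B)F+V_B,\qquad
V_B\coloneqq\sum_\Gamma m_\Gamma(\lambda_{f(\Gamma)}-\lambda_\Gamma)\Gamma\geq0.
\end{equation}
Moreover, there is a class \(\beta\), non-negative on all vertical curves, such that
\[
\beta^2=0,\qquad\beta\cdot F=1,\qquad\beta\cdot V_B=0,\qquad\beta\cdot B\leq-d(B)/2.
\]
\end{lemma}

\begin{proof}
Let \(\sigma\colon S\to S_0\) be as in Definition~\ref{def:d}. A fibre of \(S_0\) has \((A,m)=(1,1)\). Blowing up a point that lies on a single component \(\Gamma\) creates a curve with invariants \((A_\Gamma+1,m_\Gamma)\). Blowing up a node \(\Gamma\cap\Gamma'\) creates one with invariants \((A_\Gamma+A_{\Gamma'},m_\Gamma+m_{\Gamma'})\). Induction and Notation~\ref{not:ruling}(1) give
\[
T=\sigma^*T_{S_0/C}-\sum_\Gamma(A_\Gamma-m_\Gamma)\Gamma
\equiv2B-(B^2)F-\sum_\Gamma m_\Gamma\lambda_\Gamma\Gamma,
\]
which is \eqref{eq:T}.

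The dual graph of a fibre is a tree, which we root at the component meeting \(B\). The same induction shows that \(m_\Gamma A_{\Gamma'}-m_{\Gamma'}A_\Gamma\geq1\) when \(\Gamma,\Gamma'\) are adjacent and \(\Gamma\) is nearer to the root. In other words,
\begin{equation}\label{eq:edge}
\lambda_{\Gamma'}-\lambda_\Gamma\geq\frac1{m_\Gamma m_{\Gamma'}}.
\end{equation}

In the singular fibre over \(c\), choose a path \(\Gamma_0,\dots,\Gamma_l\) from the root to a component with \(\lambda_{\Gamma_l}=\lambda_c\). Put
\[
w_i\coloneqq\sum_{h=i}^{l-1}\frac1{m_{\Gamma_h}m_{\Gamma_{h+1}}},
\]
so that \(w_l=0\), and \(w_0\leq\lambda_c\) by \eqref{eq:edge}. For any component \(\Gamma\) of this fibre, put \(w_\Gamma\coloneqq w_i\), where \(\Gamma_i\) is the vertex of the path nearest to \(\Gamma\). Summing over all singular fibres, define \(B^*\coloneqq B+\sum m_\Gamma w_\Gamma\Gamma\). Then
\[
B^*\cdot\Gamma=B\cdot\Gamma+\sum_{\Gamma'\text{ adjacent to }\Gamma}m_{\Gamma'}(w_{\Gamma'}-w_\Gamma).
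\]
This equals \(1/m_{\Gamma_l}\) for \(\Gamma=\Gamma_l\), and vanishes for the other components of the fibre. Neither \(V_B\) nor \(B^*\) contains \(\Gamma_l\). Hence \(B^*\cdot V_B=0\) and
\[
(B^*)^2=B^*\cdot B\leq B^2+\sum_c\lambda_c=-d(B).
\]
The class \(\beta\coloneqq B^*-\frac12(B^*)^2F\) has the required properties.
\end{proof}

\begin{lemma}\label{lem:bisection}
Let \(B\) be a reduced curve with no vertical component and \(B\cdot F=2\). The following are equivalent.
\begin{enumerate}[leftmargin=*]
\item \(T-B\) is pseudo-effective.
\item \(T\equiv B\).
\item The pair \((S,B)\) arises by the blow-ups in Theorem~\ref{thm:irrational}\textup{(c)}, with no condition on self-intersections.
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(S=S_l\to\dots\to S_0\) be a sequence of point blow-ups of a \(\PP^1\)-bundle, and let \(T_i,B_i\) be the push-forwards of \(T,B\) to \(S_i\). We have \(T_0-B_0\equiv tF\) for some \(t\). By \eqref{eq:tang}, \(t\leq0\), with equality exactly when \(B_0\) is \'etale over \(C\).

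Suppose that \(T_i\equiv B_i\). Then \(B_i\) is smooth and avoids the nodes. By Notation~\ref{not:ruling}(1), \(T_{i+1}\equiv B_{i+1}\) if the next centre is a node or lies on \(B_i\). Otherwise \(T_{i+1}-B_{i+1}\) is minus the class of the exceptional curve, and is not pseudo-effective. Since push-forward preserves pseudo-effectiveness, the lemma follows by induction.
\end{proof}

\begin{proposition}\label{prop:T}
Let \(\varepsilon\geq0\) be rational, and assume that \(T-\varepsilon F\) is pseudo-effective. Then one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item \(\varepsilon=0\), \(f\) is a \(\PP^1\)-bundle, and \(T\) is nef.
\item \(\varepsilon=0\), and \(T\equiv B\) for a curve \(B\) as in Lemma~\ref{lem:bisection} whose components have negative self-intersection.
\item \(d(B)\geq\varepsilon\) for some section \(B\).
\end{enumerate}
Moreover, \(T\) is big if and only if \(d(B)>0\) for some section \(B\). In that case \(d(B')<0\) for every other section \(B'\).
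\end{proposition}

\begin{proof}
Let \(T-\varepsilon F=P+Q\) be the Zariski decomposition, with \(P\) nef.

Suppose that \(Q\) is vertical. Its push-forward to a \(\PP^1\)-bundle \(S_0\) is nef, so \(T_{S_0/C}-\varepsilon F\) is nef. Its square is \(-4\varepsilon\), whence \(\varepsilon=0\). If \(S\neq S_0\), then \(S\) dominates a one-point blow-up \(S_1\) of \(S_0\). The class \(T_{S_1/C}\) is the sum of a nef class and an effective vertical divisor, and it is positive on vertical curves. So it is nef, which contradicts \(T_{S_1/C}^2=-1\). This gives (i).

Now let \(B\) be a horizontal component of \(Q\), with coefficient \(b\). Then \(B^2<0\) and \((T-bB)\cdot B\geq0\). With \eqref{eq:tang} we get \((1-b)B^2\geq0\), so \(b\geq1\). Since \(Q\cdot F\leq2\), the reduced horizontal part of \(Q\) has degree one or two over \(C\). In degree two, Lemma~\ref{lem:bisection} shows that it is numerically equivalent to \(T\). Then \(-\varepsilon F\) is pseudo-effective, and we get (ii).

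In degree one, \(B\) is a section, \(1\leq b\leq2\), and \(Q-bB\) is effective and vertical. Take \(\beta\) from Lemma~\ref{lem:section}. We have \(\beta\cdot P\geq0\) by Notation~\ref{not:ruling}(5). Therefore
\[
0\leq\beta\cdot(T-\varepsilon F-bB)=(2-b)\,\beta\cdot B+d(B)-\varepsilon\leq\frac b2\,d(B)-\varepsilon,
\]
which gives (iii).

If \(T\) is big, we can take \(\varepsilon>0\), and so \(d(B)>0\) for some \(B\). Conversely, if \(d(B)>0\), then \(tB+d(B)F\) is effective with positive square for small \(t>0\), so \(T\) is big by \eqref{eq:T}. If also \(d(B')\geq0\) for a section \(B'\neq B\), then averaging \eqref{eq:T} for \(B\) and \(B'\) shows that \(T-B-B'\) is pseudo-effective and non-zero. This contradicts Lemma~\ref{lem:bisection}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irrational}]
By Theorem~\ref{thm:mrc}, \(T_S\) is big if and only if \(T\) is. The same holds for pseudo-effectiveness. One direction is clear, since \(\xi-\pi^*T\) is effective. For the other, assume that \(T_S\) is pseudo-effective. If \(f\) is smooth, then \(T\) is pseudo-effective by Notation~\ref{not:ruling}(5). Otherwise apply Lemma~\ref{lem:limit} with \(\varepsilon=0\). As \(K_C\) is nef, \(a\nu^*T-(1-a)N\) is pseudo-effective. Since \(N\neq0\), we have \(a>0\), and \(T\) is pseudo-effective.

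Proposition~\ref{prop:T} now gives the bigness criterion. It also shows that (a), (b) or (c) holds when \(T_S\) is pseudo-effective but not big, because \(T\) is nef on \(\PP_C(\mathcal E)\) exactly when \(\mathcal E\) is semi-stable.

Conversely, in case (a) the class \(T\) is nef with square zero. In case (b) it is pseudo-effective by \eqref{eq:T}, and not big by the last assertion of Proposition~\ref{prop:T}. In case (c) it is numerically a sum of disjoint curves of non-positive self-intersection, so it is pseudo-effective and not big.
\end{proof}

\begin{remark}\label{rmk:mumford}
Suppose that \(g(C)\geq2\) and \(T_S\) is not big. By \eqref{eq:lead} and Proposition~\ref{prop:T}, every tensor has horizontal degree zero, so \(H^0(S,\Sym^mT_S)=H^0(S,mT)\). Take Mumford's example \(S=\PP_C(\mathcal E)\), where all symmetric powers of \(\mathcal E\) are stable \cite[Chapter~I, \S10]{Har70}. Then these spaces vanish for all \(m>0\), although \(T_S\) is pseudo-effective. Thus \cite[Corollary~1.4]{JLZ23} does not extend to irrational ruled surfaces.
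\end{remark}

\section{Conic bundles, the case \texorpdfstring{\(g(C)=0\)}{g(C)=0}}\label{sec:conic}

Let \(f\colon S\to\PP^1\) be a conic bundle with \(n\) singular fibres. For a section \(B\), put
\[
b\coloneqq B^2+n=-d(B).
\]
By Lemma~\ref{lem:basic}(4), Theorem~\ref{thm:conic} holds for \(n\leq3\), and its second assertion holds for \(n=4\). So we assume \(n\geq4\).

For distinct sections \(B_1,B_2\), the number \(-(B_1-B_2)^2\) counts the fibres in which they meet different components. Hence
\begin{equation}\label{eq:two}
B_1^2+B_2^2\geq-n.
\end{equation}
Equality holds exactly when \(B_1,B_2\) are disjoint and meet different components of every singular fibre. By Lemma~\ref{lem:bisection}, this means that \(T\equiv B_1+B_2\).

\begin{lemma}\label{lem:suff}
If some section has \(b\leq2\), then \(H^0(S,\Sym^2T_S)\neq0\). If some section has \(b\leq1\), then \(T_S\) is big.
\end{lemma}

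\begin{proof}
If \(b<0\), then \(T\) is effective and big by \eqref{eq:T}. Otherwise, contract the component meeting \(B\) in each singular fibre. This presents \(S\) as the blow-up of a Hirzebruch surface at \(n\) points of a section \(B_0\) with \(B_0^2=b\). We lift tensors by Lemma~\ref{lem:basic}(3). For bigness it suffices to find tensors generating the function field of \(T^*S\).

If \(b=0\), the surface is \(\PP^1\times\PP^1\) with coordinates \((t,y)\), and \(B_0=\{y=0\}\). Take
\[
y\partial_y,\qquad y^2\partial_y,\qquad y^2\partial_y\partial_t,\qquad ty^2\partial_y\partial_t.
\]

If \(b=1\), then \(S\) is the blow-up of \(\PP^2\supset\mathbb A^2_{x,y}\) at the origin and at \(n\) points of the line at infinity. Let \(v_i\) be a non-zero constant vector field pointing to the \(i\)-th of these points. It vanishes along the line at infinity, and to order two at the \(i\)-th point. The field \(\eta=x\partial_x+y\partial_y\) vanishes along the line at infinity and along the exceptional curve over the origin, where constant fields have simple poles. So the tensors
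\[
\eta,\qquad\eta\partial_x,\qquad\eta\partial_y,\qquad x\eta^nv_1\cdots v_n,\qquad y\eta^nv_1\cdots v_n
\]
are regular on \(S\), and they generate the function field.

If \(b=2\), then either \(B_0\) is the diagonal of \(\PP^1\times\PP^1\), or \(B_0\subset\FF_2\) is disjoint from the negative section. In the first case \((t-y)^2\partial_t\partial_y\) lifts to \(S\). In the second case the vertical vector field vanishing along both sections lifts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conic}]
The conditions are sufficient by Lemma~\ref{lem:suff} and the equality case of \eqref{eq:two}, in which \(T\) is effective.

For the converse, assume that \(\xi-\varepsilon\pi^*H\) is pseudo-effective, where either \(\varepsilon>0\), or \(\varepsilon=0\) and \(n\geq5\). Omitting \(\nu^*\), Lemma~\ref{lem:limit} gives a pseudo-effective class
\[
M=aT+(1-a)(2F-N)-\varepsilon H
\]
on \(Y\). If \(a=1\), then \(T\) is pseudo-effective, and it is big when \(\varepsilon>0\). We conclude by Proposition~\ref{prop:T}, since an \'etale double cover of \(\PP^1\) is disconnected. So assume \(a<1\).

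\smallskip\noindent
\textbf{Step 1. There is a section with \(b<n/2\).}
Each singular fibre of \(Y\) has the form \(E_c+2N_c+E_c'\), where \(E_c,E_c'\) are disjoint \((-2)\)-curves and \(N=\sum N_c\). Put \(\Theta\coloneqq T+\frac n2F-N\). Then
\[
\Theta^2=\Theta\cdot T=\Theta\cdot E_c=\Theta\cdot E_c'=0,\qquad\Theta\cdot N_c=1,\qquad\Theta\cdot F=2.
\]
Hence \(\Theta\cdot M=(1-a)(4-n)-\varepsilon\,\Theta\cdot H<0\). So \(\Theta\cdot B<0\) for some irreducible curve \(B\), which must be horizontal.

Take a double cover \(C'\to\PP^1\) branched at the \(n\) critical values, and at one more point if \(n\) is odd. The normalisation \(Y'\) of \(Y\times_{\PP^1}C'\) is smooth. The curves over \(E_c\) and \(E_c'\) are \((-1)\)-curves, and contracting them gives a \(\PP^1\)-bundle \(Y''\to C'\). The pull-back of \(\Theta\) to \(Y'\) comes from a pseudo-effective class on \(Y''\). Every component of the preimage of \(B\) maps to a curve on which this class is negative, hence to a curve of negative self-intersection. A \(\PP^1\)-bundle has at most one such curve, and it is a section. Therefore \(B\) is a section. Its image in \(S\) avoids the nodes, and \(0>\Theta\cdot B=B^2+n/2=b-n/2\).

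\smallskip\noindent
\textbf{Step 2. Bounding \(b\).}
We may assume that \(b\geq0\). Label the components so that \(B\) meets \(E_c\), and put
\[
\beta\coloneqq B+\Big(1-\frac bn\Big)\sum_cE_c+\Big(1-\frac{2b}n\Big)N.
\]
This divisor is effective by Step~1. We have \(\beta\cdot B=\beta\cdot E_c=0\) and \(\beta\cdot N_c=b/n\), so \(\beta\) is nef. Also \(\beta\cdot F=1\) and \(\beta\cdot T=B^2+(n-b)=0\). Thus
\[
0\leq\beta\cdot M=(1-a)(2-b)-\varepsilon\,\beta\cdot H.
\]
Since \(\beta\cdot H>0\), we get \(b\leq2\), and \(b\leq1\) if \(\varepsilon>0\).
\end{proof}

\section{Blow-ups of the plane, Proof of Theorem~\ref{thm:plane}}\label{sec:plane}

Let \(S\) be the blow-up of \(\PP^2\) along \(\Sigma\), with exceptional curves \(E_p\). A \emph{trisecant} is a line containing exactly three points of \(\Sigma\). We call \(\Sigma\) a \emph{quadrilateral} if it consists of the six intersection points of four lines in general position. If \(|\Sigma|\leq6\) and no four points are collinear, then \(-K_S\) is nef, so every curve on \(S\) has self-intersection at least \(-2\).

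\begin{proposition}\label{prop:six}
Assume that \(|\Sigma|=6\), that no four points of \(\Sigma\) are collinear, and that \(\Sigma\) is not a quadrilateral. Then \(T_S\) is not pseudo-effective.
\end{proposition}

\begin{proof}
If some point of \(\Sigma\) lies on no trisecant, projection from it is a conic bundle with \(n=5\). No section has self-intersection \(\leq-3\), so Theorem~\ref{thm:conic} applies.

Otherwise each point lies on one or two trisecants, and there are two, three or four trisecants. Four of them would form a quadrilateral. So either two trisecants partition \(\Sigma\), or three trisecants form a triangle with vertices in \(\Sigma\). In both cases there are \(p,q\in\Sigma\) such that \(p\) lies on exactly one trisecant and every trisecant contains \(p\) or \(q\). No three of the other four points are collinear.

Let \(f_1\) be the ruling by lines through \(p\), and \(f_2\) the ruling by conics through those four points. Define \(F_i,T_i,\ell_i\) as in Notation~\ref{not:ruling}. The point \(p\) is not the node of a conic in the pencil. Hence \(T_1=-K_S-2F_1\), while \(T_2\) is \(-K_S-2F_2+E_q\) or \(-K_S-2F_2\) according as \(q\) is such a node or not. It follows that
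\[
T_1\cdot F_2=T_2\cdot F_1=-2,\qquad T_1+T_2\sim-V\quad\text{with }V\in\{E_q,2E_q\}.
\]
Suppose that \(T_S\) is pseudo-effective.

\smallskip\noindent
\textbf{Step 1. Removing the factors \(\ell_1\) and \(\ell_2\).}
Take a sequence of non-zero \(s\in H^0(S,\Sym^mT_S\otimes\OO_S(lH))\) with \(l>0\) and \(l/m\to0\). Write \(s=\ell_1^{a_1}\ell_2^{a_2}s'\), where \(s'\) has degree \(k=m-a_1-a_2\) and is divisible by neither \(\ell_i\). The sections \(s'(df_i)\) show that
\[
2kF_i+lH+a_1T_1+a_2T_2
\]
is effective for \(i=1,2\). Intersecting with \(F_i\) gives \(a_1-a_2=O(l)\). So the twist of \(s'\) is \(L-a_1V\), where \(L\coloneqq lH+(a_2-a_1)T_2\) has size \(O(l)\). Intersecting with \(H\) then gives \(a_1=O(k+l)\). Thus \(m=O(k+l)\), and \(l/k\to0\). We regard \(s'\) as a section of \(\Sym^kT_S\otimes L\).

\smallskip\noindent
\textbf{Step 2. Vanishing along the trisecant.}
Three singular fibres of \(f_1\) consist of two \((-1)\)-curves. The remaining one is a chain \(\Gamma_{-1}+\Gamma_0+\Gamma_1\), where \(\Gamma_0\) is the strict transform of the trisecant through \(p\). Zariski locally on the base, this fibre is the fibre over \(t=0\) of the toric surface obtained by blowing up \(\mathbb A^1_t\times\PP^1_x\) at \((0,0)\) and \((0,\infty)\). The curve \(\Gamma_i\) corresponds to the ray \((1,i)\). Represent \(L\) there by an invariant divisor with coefficient \(c_i=O(l)\) along \(\Gamma_i\).

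Up to a unit on the base, \(s'\) is a sum of regular torus eigensections \(t^ux^w\phi(\theta,h)\), where \(\theta=t\partial_t\), \(h=x\partial_x\), and \(\phi\) is a form of degree \(k\). At the generic point of \(\Gamma_i\), the tangent bundle is generated by \(h\) and \(t^{-1}(\theta+ih)\). So \(\theta+ih\) divides \(\phi\) at least \(-u-iw-c_i\) times. Summing over \(i=-1,0,1\) gives \(k\geq-3u-O(l)\). The value of the eigensection on \(dt\) is \(t^{u+k}x^w\phi(1,0)\). Hence the section \(s'(df_1)\) of \(2kF_1+L\) vanishes along \(\Gamma_0\) to order at least \(2k/3-O(l)\).

\smallskip\noindent
\textbf{Step 3. The contradiction.}
The same section has multiplicity at least \(k\) at the nodes of the other three singular fibres. Blow up these nodes, so that those fibres become \(E_c+2N_c+E_c'\). Dividing by \(k\) and passing to the limit, we see that
\[
2F_1-\frac23\Gamma_0-\sum_cN_c
\equiv\frac23(\Gamma_{-1}+\Gamma_1)+\frac12\sum_c(E_c+E_c')-\frac16F_1
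\]
is pseudo-effective. The curves \(\Gamma_{\pm1},E_c,E_c'\) are disjoint \((-1)\)- and \((-2)\)-curves. After contracting them, \(-F_1\) would be pseudo-effective, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
(1) We first construct the tensors. For \(|\Sigma|\leq5\), use Lemma~\ref{lem:basic}(4).

Suppose that all points but \(p,q\) lie on a line \(\Lambda\). By Lemma~\ref{lem:basic}(2) we may assume that \(p,q\notin\Lambda\). The projections from \(p\) and \(q\) give a birational morphism \(S\to\PP^1\times\PP^1\) taking \(\Lambda\) to the diagonal. All its centres lie on strict transforms of the diagonal. The tensor \((t-y)^2\partial_t\partial_y\) vanishes to order two along that curve, so it lifts step by step to \(S\).

Suppose that \(\Sigma\) is a quadrilateral, and let \(p,q\) be opposite vertices. Let \(T_p,T_q\) be the relative tangent bundles of the projections from \(p,q\), and \(T_2\) that of the pencil of conics through the other four points. Both \(p\) and \(q\) are nodes of this pencil. Let \(\Lambda\) be the class of a line and \(E\) the sum of the other four exceptional curves. Then
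\[
T_p=\Lambda+E_p-E_q-E,\qquad T_q=\Lambda+E_q-E_p-E,\qquad T_2=E-\Lambda.
\]
So \(T_p+T_q+2T_2\sim0\), which gives a tensor of degree four.

Conversely, assume that \(T_S\) is pseudo-effective and \(|\Sigma|\geq6\). By Lemma~\ref{lem:basic}(2) and Proposition~\ref{prop:six}, any six points of \(\Sigma\) contain four collinear points or form a quadrilateral.

Suppose that a line \(\Lambda\) contains at least four points of \(\Sigma\) and misses three others \(p,q,r\). Choose three points of \(\Sigma\cap\Lambda\) off the line \(pq\). Together with \(p,q,r\), they neither contain four collinear points nor form a quadrilateral. So such a line misses at most two points of \(\Sigma\).

Suppose that no four points are collinear. If \(|\Sigma|\geq7\), choose seven points. Any six of them have four trisecants, so the seven have \(7\cdot4/4=7\) trisecants. They form the Fano configuration, which does not exist over \(\CC\). Hence \(|\Sigma|=6\), and \(\Sigma\) is a quadrilateral.

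\smallskip
(2) The three listed cases are big by Lemma~\ref{lem:basic}(4), by Theorem~\ref{thm:conic} with \(b=1\), and by \cite[Theorem~1.2]{KKL24} (degree four, type \(2A_1\) with nine lines), respectively. A quadrilateral gives a weak del Pezzo surface of degree three with four \((-2)\)-curves, whose tangent bundle is not big by \cite[Theorem~1.3(1)]{KKL24}.

Every other set in (1) contains five points, no four collinear, with at most one trisecant. Projection from one of them lying on no trisecant is a conic bundle with \(n=4\) and no section of self-intersection \(\leq-3\). By Theorem~\ref{thm:conic} and Lemma~\ref{lem:basic}(2), \(T_S\) is not big.
\end{proof}

\section{Proof of Corollary~\ref{cor:ruled}}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:ruled}]
A ruled variety is birational to \(\PP_Y(\OO_Y\oplus\OO_Y(H))\), with \(Y\) smooth projective and \(H\) ample. The relative tangent bundle is the sum of the two natural sections, one of which is nef and big. So the tangent bundle of this model is big.

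Conversely, assume that \(T_X\) is big, and let \(X\dashrightarrow Z\) be the MRC fibration, with \(r=\dim Z\geq1\). By Theorem~\ref{thm:mrc}, \(T_{X/Z}\) is big; in particular it is non-zero.

Suppose that the fibres are curves. By \cite{BCHM10} there is a birational contraction from \(X\) to a \(\mathbb Q\)-factorial terminal Mori fibre space \(\varphi\colon X'\to Z'\). Its general fibres are rationally connected, so it is birational to the MRC fibration. The divisor class \(T_{X'/Z'}\) is the push-forward of \(T_{X/Z}\), so it is big. The singular locus of \(X'\) has codimension at least three. Hence, for a general complete intersection curve \(C\subseteq Z'\), the surface \(S=\varphi^{-1}(C)\) is smooth and lies in the smooth locus of \(X'\). The restriction of \(T_{X'/Z'}\) to \(S\) is big and injects into \(T_{S/C}\). By Proposition~\ref{prop:T}, the ruling \(S\to C\) has exactly one section with \(d(B)>0\).

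Apply this to the geometric generic curve of a general linear projection \(Z'\dashrightarrow\PP^{r-1}\). By uniqueness, the section is defined over \(\CC(\PP^{r-1})\). It is therefore a rational section of \(\varphi\), and \(X\) is birational to \(\PP^1\times Z\).

It remains to treat \(\dim X=3\) and \(r=1\). The generic fibre is a geometrically rational surface over \(K=\CC(Z)\) with big tangent bundle. Let \(S\) be a minimal model of it over \(K\); then \(T_S\) is big by Lemma~\ref{lem:basic}(2). The surface \(S\) is a del Pezzo surface or a conic bundle over a curve of genus zero \cite{Isk96}. In the first case \(K_S^2\geq5\) by \cite[Theorem~1.2]{HLS22}.

In the second case, suppose that there are \(n\geq4\) singular geometric fibres. Theorem~\ref{thm:conic} gives a section \(B\) over \(\overline K\) with \(B^2\leq1-n\). It is unique by \eqref{eq:two}, so it is defined over \(K\). The fibre components meeting it can then be contracted over \(K\), contradicting minimality. So again \(K_S^2=8-n\geq5\).

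The surface \(S\) has a \(K\)-point by \cite{GHS03}. A minimal geometrically rational surface with \(K_S^2\geq5\) and a \(K\)-point is \(K\)-rational \cite[\S4]{Isk96}. Hence \(X\) is birational to \(\PP^2\times Z\), and is ruled.
\end{proof}

\end{document}
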